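# Periodic solutions of the Swift–Hohenberg equation by direct minimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marino and Mosconi proved that $u''''+qu''+F'(u)=0$ has a nonconstant periodic solution for almost every $q$ in a range determined by the growth of $F$ on one side. Their proof uses the mountain pass method and Struwe's monotonicity trick. We replace it by the minimization of one explicit nonnegative functional, supplemented by the implicit function theorem, and obtain a solution for every $q$ in that range. We also give short, self-contained proofs of the other four theorems announced in their paper.

## 1. Introduction

Let $F\in C^2(\mathbb R)$, with $F(0)=0$ and $f=F'$. We study solutions $u\in C^4(\mathbb R)$ of

$$u''''+qu''+f(u)=0. \tag{1}$$

Put
$$\alpha=\limsup_{t\to-\infty}\frac{F(t)}{t^2}.$$
Some statements use the conditions

$$tf(t)\ge0\quad\text{for all }t, \tag{Q}$$

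$$\liminf_{|t|\to\infty}\frac{tf(t)}{|t|^r}>0\quad\text{for some }r>2. \tag{S}$$

### Known results

Marino and Mosconi [MM] proved the following five theorems, numbered as in the arXiv version. Our main subject is the first.

* **Theorem 1.8.** If $F\ge0$, then (1) has a nonconstant periodic solution for almost every $q>0$ with $24\alpha<q^2<4F''(0)$.
* **Theorem 1.11.** If $F\ge0$, then (1) has a nonconstant periodic solution for every $q>0$ with $4F''(0)<q^2<2\liminf_{|t|\to\infty}F(t)/t^2$.
* **Theorem 1.14.** Suppose that $0$ is the unique minimum point of $F$, that $F''(0)=0$, and that $\liminf_{|t|\to\infty}F(t)/t^2>0$. Then there are nonconstant periodic solutions $u_q$, $q>0$, with $\|u_q\|_\infty\to0$ as $q\downarrow0$.
* **Theorem 1.5.** If $q\le0$ and (Q), (S) hold, every solution on $\mathbb R$ is constant.
* **Theorem 1.15.** If $f(t)=|t|^{r-2}t$ with $r>2$, and $u_n$ are bounded solutions with parameters $q_n\downarrow0$, then $\|u_n\|_\infty\to0$.

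These extend results of Ferreira and Moreira dos Santos [FM] and of Gazzola and Karageorgis [GK]. Many particular nonlinearities are treated in [PT]. For homoclinic solutions of particular equations, Santra and Wei [SW] passed from almost every parameter to explicit parameters using Morse index bounds. I know of no simpler proofs of the five statements in this generality, and of no earlier removal of the exceptional set in Theorem 1.8.

### Results of this paper

**Theorem A.** *Let $F\ge0$ and $q>0$.*

1. *If $q^2>24\alpha$, then (1) has a nonconstant periodic solution.*
2. *If $q^2>4F''(0)$, then (1) has nonconstant periodic solutions of arbitrarily small supremum norm.*

**Theorem B.** *Let $u$ solve (1) on $\mathbb R$, with no assumption on its growth.*

1. *If $q\le0$ and (Q), (S) hold, then $u$ is constant.*
2. *If $q>0$ and $f(t)=|t|^{r-2}t$ with $r>2$, then $\|u\|_\infty\le C_r\,q^{2/(r-2)}$.*

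Theorem A(1) gives Theorem 1.8 for **every** $q$ in its range. Theorem A(2) gives Theorem 1.11 without the upper bound on $q$. It also gives Theorem 1.14 without the growth assumption: choose $u_q$ with $\|u_q\|_\infty\le q$. Theorem B(1) is Theorem 1.5, and B(2) gives Theorem 1.15 with a rate and without assuming boundedness.

The proofs compare as follows.

| Theorem of [MM] | Ingredients in [MM] | Ingredients here |
|---|---|---|
| 1.8 | Mountain pass geometry, the monotonicity trick [S], and a compactness argument from [SB] | One minimization (§2); Lemma 2 if (Q) fails |
| 1.11, 1.14 | Coercivity estimates, a lemma on convex envelopes, and Jensen's inequality | The same Lemma 2 |
| 1.5, 1.15 | Cutoff estimates, a rescaling and compactness argument, and the Liouville theorem of [MS] | One cutoff estimate (§4) |

Only textbook facts are used below. The proofs in [MM] also allow the period to be prescribed, which is not part of the five statements. Here the period is an unknown, and this freedom is what shortens the existence proofs.

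**Sources of the ideas.** Absorbing a multiplier by a dilation is classical [BL], as is treating the dilation as an extra variable [J]. The new ingredient is the functional (3). The test function in §2 is essentially that of [MM]. Lemma 2 adapts the usual bifurcation proof of the Lyapunov centre theorem (compare [CR]) to equilibria that may be degenerate or non-isolated. Section 4, like [MM], uses the cutoff method of Bernis [B].

## 2. The minimization

**Proposition 1.** *If (Q) holds, $q>0$ and $q^2>24\alpha$, then (1) has a nonconstant periodic solution.*

*Proof.* Let $H=H^2(\mathbb R/2\pi\mathbb Z)$, and write $\langle\cdot\rangle$ for the mean over a period. For $u\in H$ set
$$A(u)=\langle (u'')^2\rangle,\qquad B(u)=\langle (u')^2\rangle,\qquad V(u)=2\langle F(u)\rangle,$$
and let $E_z=z^2A-qzB+V$. We have $B\le A$ by Parseval's identity, and $V\ge0$ by (Q).

It suffices to find a number $z>0$ and a nonconstant periodic solution of

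$$z^2u''''+qzu''+f(u)=0, \tag{2}$$

because then $u(\sqrt z\,x)$ solves (1).

**Step 1: the functional.** Choose $\beta$ with $\alpha<\beta<q^2/24$, and then $c$ such that $F(t)\le\beta t^2+c$ for all $t\le0$. For $\mu>0$, the function $v=\mu(\cos x-1)\le 0$ has $A(v)=B(v)=\mu^2/2$ and $\langle v^2\rangle=3\mu^2/2$. Hence
$$E_{q/2}(v)\le\Big(3\beta-\frac{q^2}{8}\Big)\mu^2+2c.$$
Fix $\mu$ so large that this is negative. By continuity, fix $s>q/2$ with $E_s(v)<0$.

For $K>0$ define, on the open set $\Omega=\{u\in H:A(u)<K\}$,

$$\Phi(u)=\frac{\big(Ks-\frac q2B(u)\big)^2}{K-A(u)}+V(u). \tag{3}$$

Writing $Ks-\frac q2B=s(K-A)+(sA-\frac q2B)$ and expanding the square gives
$$\Phi=Ks^2+E_s+\frac{(sA-\frac q2B)^2}{K-A}.$$
We can therefore fix $K$ so large that $v\in\Omega$ and $\Phi(v)<Ks^2$. By (3), every constant function has $\Phi\ge Ks^2$. So a minimizer of $\Phi$ cannot be constant.

**Step 2: a minimizer exists.** On $\Omega$ we have $B\le A<K$, so

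$$Ks-\tfrac q2B\ge K\big(s-\tfrac q2\big)=:d>0,\qquad \Phi\ge\frac{d^2}{K-A}. \tag{4}$$

Thus a minimizing sequence $(u_n)$ satisfies $\sup_nA(u_n)<K$.

We may assume that each $u_n$ has a zero. Otherwise, subtract from $u_n$ its value nearest to $0$. This leaves $A$ and $B$ unchanged and, by (Q), does not increase $V$.

Since $u_n$ has a zero and $B(u_n)\le A(u_n)<K$, the sequence is bounded in $H$. A subsequence converges to some $u$, weakly in $H$ and strongly in $C^1$. Along it,
$$B(u_n)\to B(u),\qquad V(u_n)\to V(u),\qquad A(u)\le\liminf A(u_n)<K.$$
The expression (3) is increasing in $A$, so $u$ minimizes $\Phi$ on $\Omega$.

**Step 3: the minimizer solves (2).** Put
$$z=\frac{Ks-\frac q2B(u)}{K-A(u)},$$
which is positive by (4). At $u$, the partial derivatives of the fraction in (3) with respect to $A$ and $B$ are $z^2$ and $-qz$. Therefore, for all $h\in H$,
$$0=\tfrac12\Phi'(u)h=\big\langle z^2u''h''-qz\,u'h'+f(u)h\big\rangle .$$
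This says that $(z^2u''+qzu)''=-f(u)$ in the sense of distributions. Since $f(u)$ is continuous, $z^2u''+qzu\in C^2$. It follows that $u\in C^2$, and then that $u\in C^4$. So (2) holds classically. ∎

The next two remarks are not needed for the theorems.

**Remark (origin of $\Phi$).** One has
$$\Phi(u)-Ks^2=\max_{z\in\mathbb R}\big\{E_z(u)-K(z-s)^2\big\}.$$
The penalty involves only the squared frequency $z$, so it does not change the equation for $u$. Maximizing in $z$ creates the barrier (4), which supplies compactness.

**Remark (the constant).** Marino and Mosconi suggest that their constant is not optimal. Indeed, $24$ can be replaced by $23$ in Proposition 1, and hence in Theorem A(1). In Step 1 take $\alpha<\beta<q^2/23$ and
$$v=\mu\Big(\cos x-1+\frac{1-\cos2x}{10}\Big).$$
Then $v\le0$, because $1-\cos 2x\le4(1-\cos x)$. Also $A(v)=0.58\mu^2$, $B(v)=0.52\mu^2$ and $\langle v^2\rangle=1.315\mu^2$. So $E_{q/2}(v)\le(2.63\beta-0.115q^2)\mu^2+2c$, which is negative for large $\mu$.

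## 3. Small oscillations and the proof of Theorem A

**Lemma 2.** *Let $q>0$, and let $t_0$ be a local minimum or local maximum point of $F$ with $k:=F''(t_0)<q^2/4$. Then (1) has nonconstant periodic solutions arbitrarily close to $t_0$ in the supremum norm.*

*Proof.* If $F$ is monotone near the extremum $t_0$, it is constant on an interval with endpoint $t_0$. Every function $m+\rho\cos(\sqrt q\,x)$ with values in that interval solves (1), and we are done. So we may assume that $f$ takes both signs in every neighbourhood of $t_0$.

Let $z_0>q/2$ be the larger root of $P(z)=z^2-qz+k$. Let $Y$ be the space of even functions in $L^2(\mathbb R/2\pi\mathbb Z)$. Let $W$ be the space of even functions in $H^4(\mathbb R/2\pi\mathbb Z)$ orthogonal to $1$ and $\cos x$. Set
$$g(m,\rho,t)=\int_0^tf'(m+\rho\tau)\,d\tau,\qquad\text{so that}\qquad \rho\, g(m,\rho,t)=f(m+\rho t)-f(m).$$
For parameters $(m,\rho)$ and unknowns $(\lambda,z,w)\in\mathbb R^2\times W$, consider the equation in $Y$

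$$z^2v''''+qzv''+g(m,\rho,v)-\lambda=0,\qquad v=\cos x+w. \tag{5}$$

Since $g$ and $\partial_tg$ are continuous and $H^4$ embeds in $C^0$, the left side and its derivative in the unknowns are jointly continuous.

At $(m,\rho)=(t_0,0)$ we have $g=kt$, so $(\lambda,z,w)=(0,z_0,0)$ solves (5). The derivative in the unknowns at this point is
$$\Big(\ell,\ \zeta,\ \sum_{n\ge2}h_n\cos nx\Big)\longmapsto-\ell+(2z_0-q)\zeta\cos x+\sum_{n\ge2}P(z_0n^2)h_n\cos nx .$$
This is an isomorphism onto $Y$, because $2z_0>q$ and $P(z_0n^2)$ is positive and comparable to $n^4$ for $n\ge2$.

The implicit function theorem gives a solution $(\lambda,z,w)$ of (5), with $z>0$, depending continuously on $(m,\rho)$ near $(t_0,0)$. Multiplying (5) by $\rho$, we see that $u=m+\rho v$ satisfies
$$z^2u''''+qzu''+f(u)=f(m)+\rho\lambda(m,\rho).$$

Choose $m_-$ and $m_+$ close to $t_0$ with $f(m_-)<0<f(m_+)$. For small $\rho>0$ the right side still has opposite signs at $m_-$ and $m_+$, so it vanishes at some $m$ between them. The corresponding $u$ solves (2), and hence lies in $C^4$. It is nonconstant, since its coefficient of $\cos x$ is $\rho$. It is as close to $t_0$ as we wish if $|m_\pm-t_0|$ and $\rho$ are small enough. Then $u(\sqrt z\,x)$ is the required solution. ∎

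**Proof of Theorem A.** Part 2 is Lemma 2 with $t_0=0$.

If (Q) holds, part 1 is Proposition 1. Otherwise $bf(b)<0$ for some $b$. Then, between $0$ and $b$, the function $F$ takes values larger than $F(b)\ge F(0)$. So it has a local maximum point $t_0$. There $F''(t_0)\le0<q^2/4$, and Lemma 2 applies. ∎

## 4. Proof of Theorem B

Assume (Q) and (S), and write $q_\pm=\max\{\pm q,0\}$. Fix an integer $N\ge4r/(r-2)$; in particular $N\ge5$. For $R\ge1$ put
$$\varphi(x)=(1-x^2/R^2)_+,\qquad\eta=\varphi^N.$$
Then $\eta\in C^4_c(\mathbb R)$ and $|\eta^{(j)}|\le CR^{-j}\varphi^{N-j}$ for $j\le4$. Constants in this section may depend on $f$, $r$ and $q$, but not on $u$ or $R$. Integrals are over $(-R,R)$.

**Lemma 3.** *Every solution of (1) on $\mathbb R$ satisfies*
$$\int\big((u'')^2+uf(u)\big)\eta\le C\big(R^{-1}+q_+^2R\big).$$

*Proof.* The Leibniz rule gives $(u'')^2-uu''''=\frac12(u^2)''''-2(uu'')''$. By (1), this reads
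$$(u'')^2+uf(u)=\tfrac12(u^2)''''-2(uu'')''-quu''.$$
Since $uu''\le\frac12(u^2)''$, the last term satisfies
$$-quu''\le\tfrac12q_-(u^2)''+\tfrac14(u'')^2+q_+^2u^2.$$
Multiply by $\eta$, integrate by parts, and use
$$-2uu''\eta''\le\tfrac14(u'')^2\eta+4u^2(\eta'')^2/\eta.$$
With $\sigma=R^{-2}+q_+^2$, we obtain

$$\int\Big(\tfrac12(u'')^2+uf(u)\Big)\eta\le\int u^2\Big(\frac{\eta''''+q_-\eta''}{2}+\frac{4(\eta'')^2}{\eta}+q_+^2\eta\Big)\le C_0\,\sigma\int u^2\varphi^{N-4}. \tag{6}$$

By the choice of $N$, and by (Q) and (S),
$$\big(u^2\varphi^{N-4}\big)^{r/2}\le|u|^r\eta\le C\big(1+uf(u)\eta\big).$$
Since $r>2$, Young's inequality gives $u^2\varphi^{N-4}\le\delta\,uf(u)\eta+C_\delta$ for every $\delta>0$. Choose $\delta$ with $C_0(1+q^2)\delta\le\frac12$ and insert this in (6). The first term is absorbed on the left, and the second contributes $2C_0C_\delta\,\sigma R$. ∎

**Proof of Theorem B(1).** Here $q_+=0$. Letting $R\to\infty$ in Lemma 3 gives $u''\equiv0$ and $uf(u)\equiv0$. So $u$ is affine and, by (S), bounded. Hence it is constant. ∎

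**Proof of Theorem B(2).** The substitution $u(x)=q^{2/(r-2)}U(\sqrt q\,x)$ reduces the claim to $q=1$. Lemma 3 with $R=1$ bounds $U''$ in $L^2(-\frac12,\frac12)$ and $U$ in $L^r(-\frac12,\frac12)$ by constants depending only on $r$. The Sobolev embedding gives $|U(0)|\le C_r$. The same bound holds for every translate of $U$. ∎

## References

[B] F. Bernis, *Elliptic and parabolic semilinear problems without conditions at infinity*, Arch. Rational Mech. Anal. 106 (1989).

[BL] H. Berestycki and P.-L. Lions, *Nonlinear scalar field equations, I*, Arch. Rational Mech. Anal. 82 (1983).

[CR] M. G. Crandall and P. H. Rabinowitz, *Bifurcation from simple eigenvalues*, J. Funct. Anal. 8 (1971).

[FM] V. Ferreira Jr and E. Moreira dos Santos, *On the finite space blow up of the solutions of the Swift–Hohenberg equation*, arXiv:1408.3436.

[GK] F. Gazzola and P. Karageorgis, *Refined blow-up results for nonlinear fourth order differential equations*, Commun. Pure Appl. Anal. 14 (2015).

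[J] L. Jeanjean, *Existence of solutions with prescribed norm for semilinear elliptic equations*, Nonlinear Anal. 28 (1997).

[MM] G. Marino and S. Mosconi, *Existence and asymptotic behavior of nontrivial solutions to the Swift–Hohenberg equation*, J. Differential Equations 263 (2017); arXiv:1609.00179.

[MS] S. Mosconi and S. Santra, *On the existence and non-existence of bounded solutions for a fourth order ODE*, J. Differential Equations 255 (2013).

[PT] L. A. Peletier and W. C. Troy, *Spatial Patterns: Higher Order Models in Physics and Mechanics*, Birkhäuser, 2001.

[S] M. Struwe, *The existence of surfaces of constant mean curvature with free boundaries*, Acta Math. 160 (1988).

[SB] D. Smets and J. B. van den Berg, *Homoclinic solutions for Swift–Hohenberg and suspension bridge type equations*, J. Differential Equations 184 (2002).

[SW] S. Santra and J. Wei, *Homoclinic solutions for fourth order traveling wave equations*, arXiv:0904.3147.
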